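# Dimerization and spectral gap of SU(N) Heisenberg chains at and near half filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mott insulators of $N$-color fermions with $m$ atoms per site are described by the SU(N) Heisenberg model in the $m$-box antisymmetric representation. In one dimension, bosonization and the variational study of Dufour, Nataf and Mila indicate a gapped, dimerized ground state for $N=2m>2$. A uniform critical state is expected whenever $N/m$ is not an integer. We prove the first prediction for all sufficiently large $N$, and show that the gap of even open chains is $(1+o(1))N$, uniformly in the length. We also prove that at large $N$ the dimerization persists in a window of fillings $|m/N-1/2|\le\varepsilon_0$. The window contains SU(2m+1) chains, so the expectation of a uniform state fails in general. Both proofs rest on a bisection argument that locates a domain wall at an energy cost independent of the length of the chain.

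## I. Introduction

Alkaline-earth atoms in a deep optical lattice realize Hubbard models with SU(N) symmetry [1]. With $m$ atoms per site and strong repulsion, a chain of $L$ sites is governed, up to a constant and in units of $2t^2/U$, by

$$
H=-\sum_x Q_x,\qquad Q_x=Q_{x,x+1},\qquad Q_{xy}=m-\sum_{\alpha,\beta=1}^N a^\dagger_{x\alpha}a_{x\beta}a^\dagger_{y\beta}a_{y\alpha}. \tag{1}
$$

By particle-hole conjugation we may take $m\le N/2$.

The standard picture of this model comes from Affleck's weak-coupling bosonization [2], as tabulated by Dufour, Nataf and Mila [3]. The chain should be gapped for $N=2m>2$. For noninteger $N/m$ it should be critical, with algebraically decaying correlations. Using variational Monte Carlo and exact diagonalization for $N\le10$, Ref. [3] found that the gap at $N=2m$ comes with a strong dimerization. This agrees with the $N=\infty$ saddle point [4,5] and with other field-theoretical and variational work [6,7].

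To our knowledge, neither the dimerization nor the gap has been proved for (1) at any finite $N$. The closest theorems use loop representations of other Hamiltonians: the singlet-projector chain [8,9], and O(n) chains in the vector representation at large $n$ [10,11]. The recent proof of the spin-1 Haldane gap and its extensions [12] require finite-size input for each model. The Peierls argument of Yin and Lucas [13] allows gapless systems, but needs a macroscopic energy barrier, which a short-range chain lacks.

To state the results, set

$$
w=m(m+1),\qquad \mu=m(N-2m+1),\qquad \Lambda=w+\mu .
$$

The spectrum of $Q_x$ extends from $0$ to $w$.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for all $N$, all $1\le m\le N/2$ and all even $L$.*

*(a) In every ground state of the open chain with sites $1,\dots,L$,*

$$
\langle Q_x\rangle\ge w-C\mu\quad(x\text{ odd}),\qquad \langle Q_x\rangle\le C\mu\quad(x\text{ even}).
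$$

*(b) In every translation-invariant ground state of the ring with $L\ge6$, and for all even $x-y$,*

$$
\left|\langle Q_xQ_y\rangle-\langle Q_x\rangle\langle Q_y\rangle-\tfrac14w^2\right|\le Cw\mu .
$$

Since $\mu/w=(N-2m+1)/(m+1)$, there are $\varepsilon_0>0$ and $N_0$ such that the chain is spontaneously dimerized whenever $N\ge N_0$ and $|m/N-1/2|\le\varepsilon_0$.

**Theorem 2.** *Let $N=2m$, and let $\gamma_L$ be the difference of the two lowest eigenvalues of the open chain, counted with multiplicity. Then*

$$
\lim_{N\to\infty}\ \sup_{L\ \mathrm{even}}\left|\gamma_L/N-1\right|=0 .
$$

*For all sufficiently large even $N$, the ground states on $[1-2a,2b]$ converge as $a,b\to\infty$. The limit and its translate by one site are two distinct gapped ground states, with period two and exponentially decaying correlations.*

| Case | Expected [2,3] | Proved here, for large $N$ |
|---|---|---|
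| $m=N/2$ | dimerized, gapped | dimerized, gap $\sim N$ |
| $0<1/2-m/N\le\varepsilon_0$ | uniform, critical | dimerized |

We have not evaluated $N_0$, and the proofs do not reach the values $N\le10$ simulated in Ref. [3].

Section II introduces the two tools. Sections III and IV prove Theorems 1 and 2, and Section V discusses odd $N$. Throughout, $C$ denotes a constant independent of $N$, $m$ and $L$, and subscripts show other dependences. If $N>3m$, then $\mu>w$ and Theorem 1 is trivial. We therefore assume $2m\le N\le3m$, so that $w$, $\Lambda$ and $N^2$ are comparable.

## II. The methods

### A. Local inequalities

The operators $e_{xy}=\sum_\alpha a^\dagger_{x\alpha}a_{y\alpha}$ act on the full Fock space. They obey $\|e_{xy}\|\le N$ and $[e_{xy},e_{zt}]=\delta_{yz}e_{xt}-\delta_{xt}e_{zy}$. On the physical space, where every site holds $m$ particles, $Q_{xy}=e_{xy}e_{yx}$.

Two sites carry a pseudospin with $J^+=e_{xy}$ and $J^z=(e_{xx}-e_{yy})/2$. Physical states have $J^z=0$, so

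$$
Q_x=j_x(j_x+1),\qquad j_x\in\{0,\dots,m\}.
$$

A bilinear $a^\dagger_{x\alpha}a_{x\beta}$ is the sum of a pseudospin scalar and the $z$ component of a vector. Hence $Q_{x\pm1}$ changes $j_x$ by at most $1$, and $Q_x$ by at most $2m$. All other bonds commute with $Q_x$.

For a set $S$ of $s$ sites, regard $\mathcal E=(e_{xy})_{x,y\in S}$ as a self-adjoint operator on $\mathbb C^s\otimes\text{Fock space}$. In a $\mathfrak{gl}(s)$ irreducible representation with highest weight $\lambda$, its eigenvalues are among $\lambda_i+s-i$, $1\le i\le s$ [14]. Weights are occupation numbers, so $0\le\lambda_i\le N$. Therefore

$$
R:=\mathcal E(N+s-1-\mathcal E)\ge0,\qquad \|R\|\le (N+s-1)^2/4 .
$$

In particular,

$$
R_{xx}=e_{xx}(N+s-1-e_{xx})-\sum_{y\in S\setminus\{x\}}e_{xy}e_{yx}\ge0. \tag{2}
$$

This holds on the whole Fock space, and for any $s$ orthonormal orbitals in place of sites. It is a finite-$N$ counterpart of Rokhsar's bound [5]. For three consecutive sites it gives

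$$
D_x:=\Lambda-Q_{x-1}-Q_x\ge0. \tag{3}
$$

On an open chain we put $Q_0=Q_L=0$.

Inequality (3) still allows two adjacent bonds to share the weight $\Lambda$ equally. The next lemma shows that this costs energy.

**Lemma 1.** *On the physical space,*

$$
\begin{aligned}
Q_x(\Lambda-Q_{x+2})&\le C_0\Lambda\,(D_x+D_{x+2}+m),\\
Q_{x+2}(\Lambda-Q_x)&\le C_0\Lambda\,(D_{x+1}+D_{x+3}+m),
\end{aligned} \tag{4}
$$

*with an absolute constant $C_0\ge1$.*

*Proof.* The two inequalities are mirror images, so we prove the first. Label the sites $x-1,\dots,x+3$ by $1,\dots,5$ and take these as $S$. Omit site $1$ or $5$ if it lies outside the chain.

Let $\psi$ be a physical unit vector. By (2),

$$
R_{44}+Q_{14}+Q_{24}\le D_4+2m,\qquad Q_{25}\le D_2+2m .
$$

Positivity of $R$ gives $\|R_{24}\psi\|^2\le\|R\|\langle R_{44}\rangle$. Now expand $R_{24}=(N+s-1)e_{24}-\sum_ze_{2z}e_{z4}$ and use $e_{25}e_{54}=e_{54}e_{25}+e_{24}$. This gives

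$$
\|e_{23}e_{34}\psi\|\le\|R_{24}\psi\|+CN\big(\|e_{24}\psi\|+\|e_{14}\psi\|+\|e_{25}\psi\|\big).
$$

Since $\|e_{yz}\psi\|^2=\langle Q_{yz}\rangle$, the square of the right side is at most $C\Lambda\langle D_2+D_4+m\rangle$. Moreover,

$$
\|e_{23}e_{34}\psi\|^2=\langle Q_{34}Q_{23}\rangle+\langle e_{43}e_{32}e_{24}\rangle ,
$$

and the last term is bounded by $N^3\le C\Lambda m$. Thus

$$
\mathrm{Re}\langle Q_{23}Q_{34}\rangle\le C\Lambda\langle D_2+D_4+m\rangle. \tag{5}
$$

Next let $B=(2\Lambda-Q_{23})^{1/2}$. The operator $D_4$ changes the pseudospin of the bond $(2,3)$ by at most $1$, and so changes $B$ by at most $1$. Hence

$$
\tfrac12(B^2D_4+D_4B^2)=BD_4B+\tfrac12[B,[B,D_4]]\ge-\Lambda .
$$

This says $\mathrm{Re}\langle Q_{23}D_4\rangle\le2\Lambda\langle D_4\rangle+\Lambda$. Add it to (5) and use $Q_{34}+D_4=\Lambda-Q_{45}$. ∎

### B. Locating a domain wall

Let $K=\text{const}+\sum_ih_i$ be a positive operator on a finite-dimensional space. Let $v_k$, $k\in\mathbb Z$, be commuting observables with values in $[0,1]$, such that $v_k=0$ for $k\le0$ and $v_k=1$ for all large $k$. Assume, for some $\rho$ and $\kappa$:

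1. The term $h_i$ changes only those $v_k$ with $|k-i|\le\kappa$, each by at most $\rho$. It connects each joint eigenspace of the $v_k$ to at most $\kappa$ joint eigenspaces.
2. There is an operator $g_i$, commuting with all $v_k$, such that $\pm h_i\le g_i$ and $\rho^2g_i\le\kappa K$.

Write $v_I$ for the average of the $v_k$ over an interval $I$. We say that a vector *satisfies* an inequality among the $v_k$ if it lies in the corresponding spectral subspace.

**Lemma 2.** *Let $\ell$ be a power of $2$ larger than an absolute constant. There are adjacent intervals $I<J$ of length $\ell$ and a unit vector $\phi$ satisfying $v_I\le2/3$ and $v_J\ge1/3$, with*

$$
\langle\phi,K\phi\rangle\le(1+C_\kappa\ell^{-1/2})\min\operatorname{spec}K .
$$

*Proof.* Let $\psi=\sum_v\psi_v$ be a unit vector decomposed into joint eigenspaces, and let $\theta(v)$ be a real function. The IMS localization formula [15] takes the form

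$$
\langle K\rangle_{\cos\theta\,\psi}+\langle K\rangle_{\sin\theta\,\psi}-\langle K\rangle_\psi
=-\sum_{i,v,v'}\big[1-\cos(\theta(v)-\theta(v'))\big]\langle\psi_v,h_i\psi_{v'}\rangle ,
$$

with unnormalized expectations. We have $|\langle\psi_v,h_i\psi_{v'}\rangle|\le\|g_i^{1/2}\psi_v\|\,\|g_i^{1/2}\psi_{v'}\|$. The right side is therefore at most

$$
\kappa\sum_i(\delta_i\theta)^2\langle g_i\rangle_\psi , \tag{6}
$$

where $\delta_i\theta$ is the largest change of $\theta$ that $h_i$ can cause.

Let $A$ be an interval, and let $\theta$ rise linearly from $0$ at $v_A\le t$ to $\pi/2$ at $v_A\ge t+\delta$. At most $C_\kappa|A|$ terms contribute to (6), each with $\delta_i\theta\le C_\kappa\rho/(\delta|A|)$. So one of the two pieces has, after normalization, energy at most

$$
\left(1+\frac{C_\kappa}{\delta^2|A|}\right)\langle K\rangle_\psi . \tag{7}
$$

We call the passage to this piece a *test*. Its outcome satisfies either $v_A\le t+\delta$ or $v_A\ge t$, as well as every inequality that $\psi$ satisfied.

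Start from a lowest eigenvector of $K$, with $I=(-2^p,0]$ and $J=(0,2^p]$. For large $p$, it satisfies

$$
v_I\le\tfrac12+\tau,\qquad v_J\ge\tfrac12-\tau \tag{8}
$$

with $\tau=0$. Given (8), split $I$ and $J$ into halves $I_1<I_2<J_1<J_2$ of length $\ell'$, and put $\delta=\ell'^{-1/4}$.

- Test $I_2$ at $t=\frac12+\tau$. If the outcome is $v_{I_2}\ge\frac12+\tau$, then $v_{I_1}\le\frac12+\tau$, and we keep $(I_1,I_2)$.
- Otherwise test $J_1$ at $t=\frac12-\tau-\delta$. If the outcome is $v_{J_1}\le\frac12-\tau$, then $v_{J_2}\ge\frac12-\tau$, and we keep $(J_1,J_2)$.
- In the remaining case we keep $(I_2,J_1)$.

The new pair satisfies (8) with $\tau+\delta$ in place of $\tau$. The energy has grown by a factor of at most $(1+C_\kappa\ell'^{-1/2})^2$.

Continue down to length $\ell$. The final $\tau$ is at most $7\ell^{-1/4}\le1/6$, and the product of the energy factors is at most $1+C_\kappa\ell^{-1/2}$. ∎

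## III. SU(N) with m close to N/2

Let $W(L)$ be the largest eigenvalue of $\sum_xQ_x$ on an open chain of $L$ sites, with $W(0)=W(1)=0$. Then $W(2)=w$. Since $Q_x\ge0$, we also have $W(L+L')\ge W(L)+W(L')$.

### A. Chains of odd length

A dimerized chain of odd length must contain a domain wall, so its extra site should bring almost no binding energy. The following proposition makes this precise.

**Proposition 3.** $W(2n+1)\le W(2n)+C\mu$ *for all $n$.*

*Proof.* Let $L=2n+1$ and $\eta=\mu/\Lambda$. Let $\ell$ be a large absolute constant, fixed in Step 2. We may assume $\ell\eta\le1$, since otherwise $W(L)\le W(2n)+w\le W(2n)+\ell\mu$.

Extend the bond variables beyond the chain by numbers: both $Q_0,Q_{-1},\dots$ and $Q_L,Q_{L+1},\dots$ are set equal to $0,\Lambda,0,\Lambda,\dots$. Then $D_z=0$ outside the chain.

The inequalities (4) now hold for all $x$. Indeed, if $Q_x$ or $Q_{x+1}$ is one of these numbers, then $Q_xQ_{x+1}=0$, and $Q_x(\Lambda-Q_{x+2})$ equals $0$ or $\Lambda D_{x+2}$. The mirror case is the same.

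*Step 1: localization.* Apply Lemma 2 with

$$
v_k=Q_{2k}/\Lambda,\qquad K=1+W(L)+H,\qquad h_k=-Q_{2k}-Q_{2k+1}\quad(0\le k\le n).
$$

Its assumptions hold with $g_k=2\Lambda$, $\rho=2m/\Lambda$ and $\kappa=9$. Then test each single $v_k$ in $I\cup J=[k_-,k_+]$, with $t=\delta=1/3$. By (7), the resulting state has

$$
\Big\langle\sum_{x=1}^{L-1}Q_x\Big\rangle\ge W(L)-C_\ell . \tag{9}
$$

It satisfies $v_I\le2/3$ and $v_J\ge1/3$. Each $k\in I\cup J$ carries a label, *low* or *high*, and the state satisfies $v_k\le2/3$ or $v_k\ge1/3$ accordingly.

In this state put $d_z=\langle D_z\rangle/\Lambda$ and

$$
\Sigma=\sum_{k=k_--1}^{k_+}d_{2k+1}.
$$

We claim that

$$
\Sigma\ge1-6C_0\eta. \tag{10}
$$

To prove this we may assume $\Sigma\le1$. The definition (3) gives

$$
d_{2k+1}-d_{2k+2}=\langle v_{k+1}\rangle-\langle v_k\rangle. \tag{11}
$$

Hence the $d_z$ with $2k_--1\le z\le2k_++2$ sum to at most $3$. All sums over $z$ in Steps 2 and 3 are restricted to this range.

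*Step 2: ordered stretches on both sides.* By (4),

$$
\begin{aligned}
\alpha_k&:=\langle v_k(1-v_{k+1})\rangle\le C_0(d_{2k}+d_{2k+2}+\eta),\\
\beta_k&:=\langle v_{k+1}(1-v_k)\rangle\le C_0(d_{2k+1}+d_{2k+3}+\eta).
\end{aligned} \tag{12}
$$

So $\sum_{k_-\le k<k_+}(\alpha_k+\beta_k)\le10C_0$, independently of $\ell$.

Let $t_k=\langle v_k\rangle$ for low $k$, and $t_k=1-\langle v_k\rangle$ for high $k$. The labels imply:

- if $k$ and $k+1$ are both low, then $t_k\le3\alpha_k$ and $t_{k+1}\le3\beta_k$;
- if both are high, then $t_k\le3\beta_k$ and $t_{k+1}\le3\alpha_k$;
- if their labels differ, then $\alpha_k+\beta_k\ge1/9$.

Thus both the number of label changes and $\sum_kt_k$ are at most $C_1=90C_0+1$.

Since $v_I\le2/3$, the interval $I$ has at most $2\ell/3+C_1$ high indices. Likewise $J$ has at most $2\ell/3+C_1$ low indices. Set $M=\lceil6C_0\rceil$. For a large enough absolute constant $\ell$, it follows that $I$ contains a run of $2M+3$ consecutive low indices, and $J$ contains such a run of high indices.

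*Step 3: the cost of the wall.* Let $k_0$ minimize $t_k$ on the low run, and let $k_1$ minimize it on the high run. Applying (11) for $k_0\le k<k_1$ gives

$$
\Sigma=1-t_{k_0}-t_{k_1}+\sum_{\substack{z<2k_0\\ z\text{ odd}}}d_z+\sum_{\substack{2k_0<z\le2k_1\\ z\text{ even}}}d_z+\sum_{\substack{z>2k_1\\ z\text{ odd}}}d_z. \tag{13}
$$

For every pair $(k,k+1)$ in the low run, $t_{k_0}\le3\min(\alpha_k,\beta_k)$. At least $M$ such pairs lie strictly on one side of $k_0$. If they lie on the left, sum the bound on $\beta_k$ in (12) over them. If they lie on the right, sum the bound on $\alpha_k$. Dividing by $M$, we obtain in either case

$$
t_{k_0}\le3C_0\eta+\sum\nolimits'd_z ,
$$

where the primed sum contains only terms that occur in (13), at sites within the low run.

The same argument bounds $t_{k_1}$, using even sites on its left or odd sites on its right. The two runs use disjoint sets of terms, so (10) follows.

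*Step 4: removing the wall.* Let $r$ be the number of odd sites in $\Sigma$ that belong to the chain. Then $1\le r\le2\ell+1$, because $I$ contains a low index and $J$ a high one.

The bonds touching these sites have total expectation $\Lambda(r-\Sigma)$. The other bonds form two even chains of total length $2n-2(r-1)$. By superadditivity they contribute at most $W(2n)-(r-1)w$. With (9) and (10),

$$
W(L)-C_\ell\le W(2n)+(r-1)\mu+\Lambda(1-\Sigma)\le W(2n)+(2\ell+6C_0)\mu .
$$

Since $\mu\ge1$, the proposition follows. ∎

### B. Open chains of even length

Write $X=H-E_0\ge0$, where $E_0$ is the ground state energy. For even $L$, removing an odd bond $x$ leaves two odd chains. By Proposition 3 and superadditivity,

$$
\sum_yQ_y\le W(x-1)+W(L-x-1)+C\mu+Q_x\le W(L)-w+C\mu+Q_x .
$$

Together with (3), this gives the operator inequalities

$$
w-Q_x\le X+C\mu\quad(x\text{ odd}),\qquad Q_x\le X+C\mu\quad(x\text{ even}). \tag{14}
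$$

Their ground state expectations are Theorem 1(a).

### C. Rings

On a ring, $-E_0\ge W(L)\ge Lw/2$. Let $y-x$ be even and nonzero. Removing the bonds $x$ and $y+1$ leaves two odd chains, so as above $X\ge w-C\mu-Q_x-Q_{y+1}$. By (3),

$$
O:=Q_y-Q_x\le X+C\mu .
$$

Multiply this inequality on both sides by $w+O$, and take the expectation in a translation-invariant ground state. Since $\langle O\rangle=0$ and $\|O\|\le w$,

$$
w\langle O^2\rangle\le\langle(w+O)O(w+O)\rangle\le\langle OXO\rangle+Cw^2\mu .
$$

At most four bonds fail to commute with $O$, and each changes it by at most $4m$. Hence $\langle OXO\rangle=\frac12\langle[O,[H,O]]\rangle\le Cm^2w$, and so $\langle O^2\rangle\le Cw\mu$.

Translation invariance gives $w/2\le\langle Q_x\rangle\le\Lambda/2$ and $\langle D_x\rangle\le\mu$. By (4) and the Cauchy–Schwarz inequality,

$$
\tfrac12w^2-Cw\mu\le\langle Q_xQ_{x+2}\rangle\le\langle Q_x^2\rangle\le\tfrac12w\Lambda .
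$$

Finally, $\langle Q_xQ_y\rangle=\langle Q_x^2\rangle-\frac12\langle O^2\rangle$. This proves Theorem 1(b), and shows that the dimerization is not an effect of open boundaries.

## IV. SU(N) with m = N/2

Now $\mu=m$ and $L=2n$. Call the sites $2k-1,2k$ the $k$th *dimer*, and let $\nu_k=m-j_{2k-1}$ count its excitations. Then

$$
A_k:=w-Q_{2k-1}=\nu_k(2m+1-\nu_k).
$$

By (3) and (14),

$$
m\nu_k\le A_k\le2m\nu_k,\qquad 0\le Q_{2k}\le m+A_k,\qquad A_k\le X+Cm. \tag{15}
$$

The coupling between dimers is of the same order $m$ as their internal gap, so it is not a small perturbation. We first remove its leading effect by a local unitary transformation. We then bound the energy of an excitation at a known position, and finally use Lemma 2 to locate an arbitrary excitation.

### A. Particles and holes

Define particle and hole annihilators by

$$
p_{k\alpha}=\frac{a_{2k-1,\alpha}-a_{2k,\alpha}}{\sqrt2},\qquad \bar p_{k\alpha}=\frac{a^\dagger_{2k-1,\alpha}+a^\dagger_{2k,\alpha}}{\sqrt2},
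$$

with number operators $n_k$ and $\bar n_k$. The $x$ component of the dimer pseudospin is $J^x=m-(n_k+\bar n_k)/2$. Its raising operator is $Y_k=\sum_\alpha\bar p_{k\alpha}p_{k\alpha}$. Let $P_k$ project onto $\ker Y_k$, and let $P=\prod_kP_k$.

In each pseudospin multiplet, identify the state $J^z=0$ with the state $J^x=j$. This maps the physical space unitarily onto the subspace of $\operatorname{ran}P$ where $n_k=\bar n_k$ for all $k$. It turns $\nu_k$ into $(n_k+\bar n_k)/2$, which we take as the definition of $\nu_k$ on the whole Fock space.

The Wigner–Eckart theorem shows how the bilinears transform. Scalars are unchanged. The $z$ component of a vector has no elements diagonal in $j$ in either family of states. Its elements between $j$ and $j+1$ carry the coefficient $\sqrt{(j+1)/(2j+1)}$ for $J^z=0$, and $1/\sqrt2$ for $J^x=j$, with a suitable choice of phases.

On Fock space, (1) reads $Q_{xy}=e_{xy}e_{yx}+m-e_{xx}$. When $n_k=\bar n_k$, the last two terms equal $\pm J^z$, and $PJ^zP=0$. Therefore $Q_{2k}$ becomes

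$$
P\,e_{2k,2k+1}e_{2k+1,2k}\,P , \tag{16}
$$

except that every transition $j\leftrightarrow j+1$ of either dimer is multiplied by

$$
\sqrt{\frac{2j+2}{2j+1}}=1+O\!\left(\frac{1+m-j}{N}\right). \tag{17}
$$

To keep track of errors, fix a bounded set of dimers and let $\mathcal N=1+\sum\nu_k$ over this set. Call an operator $B$ on these dimers *tame* if for every $s\ge0$ there is a $t$ such that $\|\mathcal N^sB\mathcal N^{-t}\|$ and $\|\mathcal N^sB^\dagger\mathcal N^{-t}\|$ are bounded uniformly in $N$. Sums and products of tame operators are tame. Color-summed hopping terms such as $\sum_\alpha p^\dagger_{k\alpha}p_{l\alpha}$ are tame. Write $B\approx B'$ if $\sqrt N(B-B')$ is tame.

The bond between dimers $k$ and $k+1$ carries the operators

$$
b_k=\frac1{\sqrt N}\sum_\alpha\bar p_{k\alpha}p_{k+1,\alpha},\qquad c_k=\frac1{\sqrt N}\sum_\alpha p_{k\alpha}\bar p_{k+1,\alpha},\qquad f_k=b_k^\dagger b_k+c_k^\dagger c_k .
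$$

They are set to zero for $k=0$ and $k=n$. Apply (2) to the orbitals $p_k,\bar p^\dagger_{k-1},\bar p^\dagger_{k+1}$, and then with $p$ and $\bar p$ exchanged. This gives

$$
b_{k-1}^\dagger b_{k-1}+c_k^\dagger c_k\le\left(1+\tfrac2N\right)n_k,\qquad c_{k-1}^\dagger c_{k-1}+b_k^\dagger b_k\le\left(1+\tfrac2N\right)\bar n_k. \tag{18}
$$

In particular, $b_k$ and $c_k$ are tame. Their commutators are those of independent bosons, up to $1/N$ times hopping or number operators.

These relations survive the projection. The annihilators commute with all $Y_l$, so they preserve $\operatorname{ran}P$. For the creators, $1-P_l\le Y_l^\dagger Y_l$ and $Y_lb_k^\dagger P=[Y_l,b_k^\dagger]P\approx0$. Hence $(1-P)b_k^\dagger P\approx0$, and similarly for $c_k^\dagger$.

From now on all operators are compressed to $\operatorname{ran}P$, where the canonical commutation relations thus hold in the sense of $\approx$. Direct substitution gives $e_{2k+1,2k}=\frac{\sqrt N}2(b_k^\dagger+c_k)$ plus hopping terms. By (16) and (17),

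$$
A_k/m\approx2\nu_k,\qquad Q_{2k}/m\approx\tfrac12\big(f_k+1+b_kc_k+b_k^\dagger c_k^\dagger\big). \tag{19}
$$

### B. Removing the zero-point fluctuations

We use a Bogoliubov transformation of approximately bosonic pairs, a device also used for the Fermi gas [16]. Put

$$
G_k=b_k^\dagger c_k^\dagger-b_kc_k,\qquad V_k=e^{\vartheta G_k},\qquad \tanh2\vartheta=\tfrac13,\qquad U=\prod_{k\text{ odd}}V_k\prod_{k\text{ even}}V_k .
$$

Each $V_k$ acts on two dimers and preserves the physical space.

Suppose that $\mathcal N$ includes both dimers. Then $b_kc_k$ lowers $\mathcal N$ by $2$, and by (18) it has norm at most $Ct$ on the sector $\mathcal N=t$. Hence $\pm[\mathcal N^s,G_k]\le C_s\mathcal N^s$, and Grönwall's inequality gives

$$
e^{-uG_k}\mathcal N^se^{uG_k}\le C_s\mathcal N^s\qquad(|u|\le1). \tag{20}
$$

So these unitaries are tame, and the approximate commutation relations can be integrated by Duhamel's formula:

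$$
V_k^\dagger b_kV_k\approx b_k\cosh\vartheta+c_k^\dagger\sinh\vartheta .
$$

The same holds with $b_k$ and $c_k$ exchanged. The pair operators of other bonds, and all the operators $2\nu_l-f_{l-1}-f_l$, are unchanged in the sense of $\approx$.

Up to a constant, $H/m$ is exactly the sum of the terms $A_k/m-f_{k-1}-f_k$ over dimers and the terms $2f_k-Q_{2k}/m$ over the bonds between them. By (19),

$$
\begin{aligned}
U^\dagger(A_k/m-f_{k-1}-f_k)U&\approx2\nu_k-f_{k-1}-f_k,\\
U^\dagger(2f_k-Q_{2k}/m)U&\approx\sqrt2\,f_k+\sqrt2-2 .
\end{aligned} \tag{21}
$$

We write $\tilde X=U^\dagger XU$, acting on the physical space.

### C. Energy of a local excitation

**Lemma 4.** *Fix $\ell$ and $\varepsilon>0$. For all sufficiently large $N$, all even $L$, and every interval $Z_0$ of at most $2\ell$ dimers,*

$$
\tilde X\ge m(2\Pi-\varepsilon),
$$

*where $\Pi$ projects onto the states with $\nu_k\neq0$ for some $k\in Z_0$.*

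*Proof.* Let $Z$ consist of $Z_0$ and its neighboring dimers. Use (21) for the terms within distance five of $Z$. The remaining terms act outside $Z$, even after conjugation by $U$. We obtain

$$
\tilde X=X_{\rm out}+mF+\frac m{\sqrt N}B,\qquad F=2\sum_{k\in Z}\nu_k-(2-\sqrt2)\sum_{\text{bonds touching }Z}f_k. \tag{22}
$$

Here $X_{\rm out}$ acts outside $Z$, and $B$ is tame on a bounded neighborhood $Z'$ of $Z$, uniformly in $L$.

First we show that $F\ge2\Pi$ for $N\ge16$. The operator $F$ commutes with every $\nu_k$. Put $T=\sum_Z\nu_k$ and $T_0=\sum_{Z_0}\nu_k$. Each pair annihilator in $F$ removes a particle in $Z$ or a hole in $Z\setminus Z_0$. By (18), and since $(2-\sqrt2)(1+2/N)\le2/3$,

$$
F\ge2T-\tfrac23(2T-T_0)=\tfrac23(T+T_0).
$$

This is at least $2\Pi$ unless $T=T_0=1$. In that case every bond touching $Z$ has an unexcited end, so all its $f_k$ vanish and $F=2$.

Now let $\psi$ be a unit vector. We must prove the inequality in the state $U^\dagger\psi$, and may assume $\langle\psi,X\psi\rangle\le2m$. By (15), $\langle\nu_k\rangle\le C$ for all $k$.

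To control $B$, we truncate the number of excitations. Let $\mathcal N$ include all dimers within distance two of $Z'$. Put $\psi'=\cos\theta\,\psi$, where $\theta$ rises linearly from $0$ at $\mathcal N\le q$ to $\pi/2$ at $\mathcal N\ge2q$. Apply Markov's inequality, and the estimate (6) in the variables $\nu_k$ with $h_i=-Q_{2i}$ and $g_i=m+A_i$. Since $X\ge0$, we get

$$
\|\psi-\psi'\|^2\le C_\ell/q,\qquad \langle\psi',X\psi'\rangle\le\langle\psi,X\psi\rangle+C_\ell\, m/q^2 .
$$

By (20), each moment of $\sum_{Z'}\nu_k$ in $\phi=U^\dagger\psi'$ is bounded uniformly in $N$ and $L$.

Trace out $Z$ from $|\phi\rangle\langle\phi|$, and put each dimer of $Z$ in its unique state with $\nu_k=0$. This leaves $\langle X_{\rm out}\rangle$ unchanged, sets $F$ to zero, and does not increase those moments. The new state still has $\langle\tilde X\rangle\ge0$. By (22),

$$
2m\langle\phi,\Pi\phi\rangle\le m\langle\phi,F\phi\rangle\le\langle\phi,\tilde X\phi\rangle+C_{\ell,q}\,m/\sqrt N .
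$$

Choose first $q$ and then $N$ large. ∎

### D. The gap

Take two copies of the chain and restrict to states antisymmetric under their exchange. On this space, the lowest eigenvalue of

$$
K=\tilde X\otimes1+1\otimes\tilde X+m
$$

is $\gamma_L+m$. Let $S_k$ swap the two copies of dimer $k$, as in replica calculations of entanglement [17], and set

$$
v_k=\tfrac12(1-S_1S_2\cdots S_k)\qquad(0\le k\le n).
$$

Then $v_0=0$ and $v_n=1$, and we extend these values to $k<0$ and $k>n$. An excitation has thus become a domain wall.

We check the assumptions of Lemma 2. Let $h_i$ be $U^\dagger(A_i-Q_{2i})U$, summed over the two copies. It commutes with $S_1\cdots S_k$ unless its support straddles the cut after dimer $k$. So the first assumption holds with $\rho=1$.

By (15) and (20), $\pm h_i\le g_i$, where

$$
g_i=Cm\Big(1+\sum_{|k-i|\le2}(\nu_k\otimes1+1\otimes\nu_k)\Big).
$$

This operator commutes with all swaps. The same two estimates give $mU\nu_kU^\dagger\le C(X+m)$, and so $g_i\le CK$. Both assumptions therefore hold with an absolute $\kappa$.

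Let $\phi$ be the vector supplied by Lemma 2, and put $Z_0=(I\cup J)\cap[1,n]$. Every configuration occurring in $\phi$ has some $v_k=0$ in $I$ and some $v_k=1$ in $J$. Hence it has $S_k=-1$ for some $k\in Z_0$.

If both copies are unexcited on $Z_0$, however, all these swaps equal $+1$. So $\phi$ is orthogonal to the range of $(1-\Pi)\otimes(1-\Pi)$, and $\langle\Pi\otimes1+1\otimes\Pi\rangle_\phi\ge1$. Lemmas 2 and 4 now give

$$
(3-2\varepsilon)m\le\langle\phi,K\phi\rangle\le(1+C\ell^{-1/2})(\gamma_L+m).
$$

Let $N\to\infty$, and then $\ell\to\infty$ and $\varepsilon\to0$. This proves $\gamma_L\ge(2-o(1))m$, uniformly in $L$.

For the upper bound, let $\psi$ be the ground state and take $Z_0=\{k\}$. By Lemma 4, $U^\dagger\psi$ has $\nu_k\ne0$ with probability $o(1)$. Repeat the truncation and replacement in the proof of that lemma, but now insert a state with $\nu_k=1$ and unexcited neighbors.

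The resulting state has $F=2$, so by (22) its energy above $E_0$ is at most $(2+o(1))m$. Its weight on $U^\dagger\psi$ is $o(1)$. Hence $\gamma_L\le(2+o(1))m$, which proves the first part of Theorem 2.

### E. Thermodynamic limit

The lower bound on the gap is unchanged if one even bond is multiplied by $\lambda\in[0,1]$. Indeed, the modified Hamiltonian is at least $H$, and by (14) its ground state energy is at most $E_0+Cm$. So (15) persists. On that bond we take $\tanh2\vartheta=\lambda/(4-\lambda)$. This replaces $\sqrt2$ in (21) by $\sqrt{4-2\lambda}$, which only increases $F$.

A dimer can therefore be attached at either end of the chain along a uniformly gapped path. Along such a path, local perturbations perturb locally [18]. That is, for fixed $N$, the ground state expectation of an observable at distance $r$ from the varied bond changes by an amount that decays faster than any power of $r$, uniformly in $L$.

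These changes are summable, so the ground states on $[1-2a,2b]$ converge as $a$ and $b$ tend to infinity independently. The limit $\omega$ is consequently invariant under translation by two sites. By Theorem 1(a), it differs from its translate by one site. For every local $A$ it inherits the gap inequality

$$
\omega(A^\dagger[H,A])\ge(1-o(1))N\,\big(\omega(A^\dagger A)-|\omega(A)|^2\big).
$$

A uniform gap above a unique ground state implies exponential decay of connected correlations for finite-range interactions [19]. This completes the proof of Theorem 2.

## V. Example with odd N: SU(2m+1) with m particles per site

For $N=2m+1$ and $m\ge2$, the ratio $N/m$ is not an integer. The classification in Refs. [2,3] places these chains in the uniform critical phase. But here $\mu/w=2/(m+1)$, so Theorem 1 gives

$$
\frac{\langle Q_xQ_y\rangle-\langle Q_x\rangle\langle Q_y\rangle}{w^2}=\frac14+O(1/N)
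$$

at all even distances. For large $m$, the bond correlations do not decay, and the dimerization is nearly maximal. This is compatible with the weak-coupling analysis itself, but it shows that its conclusion cannot always be carried over to the Heisenberg limit.

This phase also differs from that of Section IV. By the Lieb–Schultz–Mattis–Affleck theorem [20], an SU(N)-invariant, locally unique gapped ground state of period $p$ requires $pm/N$ to be an integer. For $p=2$, this fails whenever $m<N/2$. The dimerization must therefore coexist with gapless excitations or with further symmetry breaking.

The lowest multiplet of an isolated SU(2m+1) dimer is the antifundamental representation. We therefore expect a critical chain of these effective spins on the doubled lattice, but we have not proved this.

## VI. Conclusions

For large $N$, the half-filled SU(N) Heisenberg chain is dimerized and gapped, as the calculations of Ref. [3] indicated, and its open-chain gap is asymptotically $N$. The dimerization extends over a window of fillings around one half, whatever the arithmetic of $N/m$. The variational study of Ref. [3] tested symmetry breaking only with unit cells that can hold a singlet. Dimerized trial states should also be tested when two sites cannot form one.

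The smallest odd $N$ for which the chain dimerizes remains unknown, as does the true width of the window. The present arguments also leave open the gap on rings, the trimerized SU(6) chain, and the marginal SU(8) and SU(9) cases.

## References

[1] A. V. Gorshkov et al., Nat. Phys. **6**, 289 (2010).

[2] I. Affleck, Nucl. Phys. B **265**, 409 (1986); **305**, 582 (1988).

[3] J. Dufour, P. Nataf and F. Mila, arXiv:1502.01895.

[4] I. Affleck, Phys. Rev. Lett. **54**, 966 (1985).

[5] D. S. Rokhsar, Phys. Rev. B **42**, 2526 (1990).

[6] I. Affleck, D. P. Arovas, J. B. Marston and D. A. Rabson, Nucl. Phys. B **366**, 467 (1991).

[7] A. Paramekanti and J. B. Marston, arXiv:cond-mat/0608691.

[8] B. Nachtergaele and D. Ueltschi, arXiv:1701.03983.

[9] M. Aizenman, H. Duminil-Copin and S. Warzel, arXiv:2002.02543.

[10] J. E. Björnberg, P. Mühlbacher, B. Nachtergaele and D. Ueltschi, arXiv:2101.11464.

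[11] J. E. Björnberg and K. Ryan, arXiv:2506.06103.

[12] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026); T. Grover, arXiv:2611.07400.

[13] C. Yin and A. Lucas, arXiv:2603.13212.

[14] H. S. Green, J. Math. Phys. **12**, 2106 (1971).

[15] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[16] N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, Commun. Math. Phys. **374**, 2097 (2020).

[17] M. B. Hastings, I. González, A. B. Kallin and R. G. Melko, Phys. Rev. Lett. **104**, 157201 (2010).

[18] S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012), Sec. 3.

[19] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, ibid. **265**, 119 (2006).

[20] I. Affleck and E. H. Lieb, Lett. Math. Phys. **12**, 57 (1986); H. Tasaki, arXiv:2202.06243.
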